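\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cd}{\operatorname{cd}_{\Q}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\mypart}[1]{\bigskip\begin{center}\textbf{\large #1}\end{center}}

\title{Non-amenable torsion groups and the lifting property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a negative solution to the von Neumann--Day problem for groups with Kirchberg's lifting property. Namely, we construct continuum many $2$-generated non-amenable torsion groups whose full $C^*$-algebras have the lifting property and are residually finite-dimensional. These groups are very flexibly Hilbert--Schmidt stable. They are limits of locally quasiconvex hyperbolic groups along quotient maps that admit approximate completely positive sections.
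\end{abstract}

\maketitle

\section{Introduction}

The von Neumann--Day problem asks whether every non-amenable group contains a non-abelian free subgroup. Olshanskii \cite{Ols80} showed that the answer is negative. The problem remains meaningful within any class of groups whose known members are all assembled from amenable groups and free groups. We consider two such classes, which come from representation theory.

Let $G$ be a countable group with full group $C^*$-algebra $C^*(G)$. We abbreviate unital completely positive to \emph{ucp}.

\begin{definition}[\cite{Kir93}]
A unital $C^*$-algebra $A$ has the \emph{lifting property} if every ucp map from $A$ to a quotient $B/J$ of a unital $C^*$-algebra $B$ lifts to a ucp map $A\to B$. It has the \emph{local lifting property} if such lifts exist on each finite-dimensional operator subsystem of $A$. The group $G$ has either property if $C^*(G)$ has it.
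\end{definition}

\begin{definition}[\cite{LS}]
The group $G$ has \emph{property FD} if its unitary representations with finite image separate the points of $C^*(G)$.
\end{definition}

Property FD implies that $G$ is residually finite and that $C^*(G)$ is residually finite-dimensional.

Amenable groups have the lifting property by the Choi--Effros theorem \cite{CE}, and free groups have it by a theorem of Kirchberg \cite{Kir94}. Further examples of the (local) lifting property come from amalgams over finite subgroups, extensions with amenable quotient, subgroups and directed unions. Starting from amenable and free groups, these operations only produce groups that are amenable or contain a non-abelian free subgroup. To the best of our knowledge, both parts of the following question have remained open.

\begin{question}\label{q:main}
Must a non-amenable group with the local lifting property contain a non-abelian free subgroup? Must a non-amenable group with property FD contain one?
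\end{question}

Our main result answers both parts in the negative.

\begin{theorem}\label{thm:main}
There are continuum many pairwise non-isomorphic $2$-generated non-amenable torsion groups that have both the lifting property and property FD.
\end{theorem}

\subsection*{Approximate sections}
Let $F$ be the free group of rank two. Our groups are close to $F$ from the point of view of completely positive maps.

\begin{theorem}\label{thm:section}
Let $k\in\N$ and $\varepsilon>0$. The groups in Theorem \ref{thm:main} can be chosen to be quotients $\Gamma$ of $F$ with the following property. There is a ucp map $\Theta:C^*(\Gamma)\to C^*(F)$ such that every word $w\in F$ of length at most $k$, with image $[w]\in\Gamma$, satisfies
\[
\Theta([w])=\mu(w)\,w\qquad\text{for some }\mu(w)\in[1-\varepsilon,1].
\]
\end{theorem}

The map $\Theta$ is the reason why $\Gamma$ is non-amenable. Similar maps, with $F$ replaced by finitely presented covers of $\Gamma$, carry the lifting property from these covers to $\Gamma$.

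\subsection*{Local quasiconvexity}
The covers in question are obtained by imposing power relations one at a time. Recall that a hyperbolic group is \emph{locally quasiconvex} if all of its finitely generated subgroups are quasiconvex. A group is \emph{free-by-cyclic} if it has a free normal subgroup, possibly of infinite rank, with cyclic quotient.

\begin{theorem}\label{thm:tower}
Choose elements $g_1,g_2,\ldots\in F$ and positive integers $N_1,N_2,\ldots$ successively, and put
\[
G_0=F,\qquad G_n=F/\ncl{g_1^{N_1},\ldots,g_n^{N_n}}.
\]
Assume that $g_n$ has infinite order in $G_{n-1}$, and that $N_n$ is sufficiently divisible in terms of $g_n$ and the earlier choices. Then every $G_n$ is hyperbolic, locally quasiconvex and virtually free-by-cyclic.
\end{theorem}

Hyperbolicity is classical, and the point is local quasiconvexity. We prove it by adapting the perimeter method of McCammond and Wise \cite{MW}. Classical small cancellation conditions are not available, since $g_n$ may contain half of an earlier relator. We therefore measure the perimeter of the $n$-th relator inside the group $G_{n-1}$.

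The last assertion of Theorem \ref{thm:tower} then follows from a theorem in a recent preprint of Fisher, Linton and S\'anchez-Peralta \cite{FLS}. That theorem is stated below as Theorem \ref{thm:FLS}, and our proofs of the lifting property and of property FD depend on it.

\subsection*{Hilbert--Schmidt stability}
Let $\|\cdot\|_2$ denote the normalized Hilbert--Schmidt norm. The following notion is due to Becker and Lubotzky \cite{BL}.

\begin{definition}\label{def:stable}
A countable group $G$ is \emph{very flexibly Hilbert--Schmidt stable} if the following holds. Let $\varphi_n:G\to U(d_n)$ be maps with $\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|_2\to0$ for all $g,h\in G$. Then there are representations $\pi_n:G\to U(D_n)$ and isometries $V_n:\C^{d_n}\to\C^{D_n}$ with
\[
\|\varphi_n(g)-V_n^*\pi_n(g)V_n\|_2\to0\qquad\forall g\in G.
\]
\end{definition}

\begin{corollary}\label{cor:stable}
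There are continuum many $2$-generated residually finite non-amenable torsion groups that are very flexibly Hilbert--Schmidt stable.
\end{corollary}

\subsection*{An application to tensor products}
The negative solution of the Connes embedding problem \cite{JNVWY} implies, by \cite{Kir93}, that the maximal and the minimal tensor norms on $C^*(F)\otimes C^*(F)$ differ. Theorem \ref{thm:section} transfers this fact to torsion groups.

\begin{corollary}\label{cor:tensor}
There is a $2$-generated torsion group $\Gamma$ with the lifting property and property FD such that the maximal and the minimal tensor norms on $C^*(\Gamma)\otimes C^*(\Gamma)$ differ. In particular $C^*(\Gamma\times\Gamma)$ is not residually finite-dimensional.
\end{corollary}

\subsection*{Related works}
Permanence results for the lifting properties can be found in \cite{Kir93,Pis,Oza,BEW}. Groups without the local lifting property were found in \cite{Thom,ISW}. Lubotzky and Shalom \cite{LS} proved property FD for free groups and surface groups, using induction from co-amenable subgroups in the latter case.

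The closest earlier work is that of Fournier-Facio and Willett \cite{FW}. They establish the local lifting property and property FD for $3$-manifold groups, limit groups and certain one-relator groups, and deduce very flexible stability. The treatment of a single virtually free-by-cyclic group in Proposition \ref{prop:stages} follows the ideas of \cite{LS,BEW,FW}, and we make no claim of novelty for it. Theorem \ref{thm:FLS} builds on work of Kielak and Linton \cite{KL}, who showed that one-relator groups with torsion are virtually free-by-cyclic.

The construction of torsion groups as limits of hyperbolic groups goes back to Gromov and Olshanskii \cite{Ols93}. The device of retaining a finite quotient at each step appears in \cite{OO,Osi11}. Residually finite non-amenable torsion groups were constructed by Ershov \cite{Ers} and by Osin \cite{Osi11}.

\subsection*{Standing notations}
\begin{itemize}
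\item $F$ is the free group on $a,b$ and $S=\{a^{\pm1},b^{\pm1}\}$. The length of $w\in F$ is $|w|$, and $B(r)$ is the ball of radius $r$ in $F$.
\item Every quotient of $F$ carries the left-invariant word metric $d$ defined by $S$. Geodesics are regarded as sequences of vertices. A subset $Z$ is \emph{$R$-quasiconvex} if every geodesic with endpoints in $Z$ lies within distance $R$ of $Z$.
\item A statement holds for \emph{sufficiently divisible} $N$ if it holds for all positive multiples of some positive integer.
\item \emph{Virtually special} means virtually compact special in the sense of \cite{HW}.
\end{itemize}

\mypart{Part A: Group theory}

\section{Adding a power relation}\label{sec:filling}

Throughout this section $G$ is a hyperbolic virtually special quotient of $F$, and $g\in G$ has infinite order. Given $N\in\N$ we write
\[
\overline G=G/\ncl{g^N},
\]
and a bar denotes images in $\overline G$.

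\subsection*{Background}
The group $G$ is residually finite and its quasiconvex subgroups are separable \cite{HW}. It is also virtually RFRS \cite{Agol}. This provides a descending chain of finite-index subgroups $K_i$ with trivial intersection, such that $K_{i+1}$ contains the kernel of $K_i\to H_1(K_i;\Q)$.

\begin{lemma}\label{lem:abelian}
There is a normal subgroup $M\lhd G$ such that $G/M$ is virtually abelian and $g$ has infinite order in $G/M$.
\end{lemma}
\begin{proof}
Some positive power of $g$ lies in $K_i\setminus K_{i+1}$ for some $i$. This power is non-zero in $H_1(K_i;\Q)$. Take $M=[K,K]$, where $K$ is the normal core of $K_i$ in $G$.
\end{proof}

Let $E(g)$ be the maximal virtually cyclic subgroup containing $g$. It is quasiconvex and almost malnormal, so $G$ is hyperbolic relative to it. We use three results on Dehn filling.

\begin{theorem}\label{thm:filling}
For sufficiently divisible $N$, the subgroup $\langle g^N\rangle$ is normal in $E(g)$ and the following hold.
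\begin{enumerate}
\item \textup{(Wise \cite{Wise}, see also \cite{AGM16})} The group $\overline G$ is hyperbolic and virtually special.
\item \textup{(Osin \cite{Osi07})} The natural map $E(g)/\langle g^N\rangle\to\overline G$ is injective. In particular $\bar g$ has order $N$.
\item \textup{(Sun \cite{Sun})} The group $\ncl{g^N}$ is freely generated by the elements $tg^Nt^{-1}$, where $t$ ranges over some left transversal of $E(g)\ncl{g^N}$ in $G$.
\end{enumerate}
\end{theorem}

We record the standard consequence for rational cohomological dimension.

\begin{corollary}\label{cor:cd}
If $\cd G\le2$, then $\cd\overline G\le2$ for sufficiently divisible $N$.
\end{corollary}
\begin{proof}
By items (2) and (3), the $\Q\overline G$-module $W=H_1(\ncl{g^N};\Q)$ is induced from a one-dimensional module of the finite group $E(g)/\langle g^N\rangle$. Hence $W$ is projective. Take a projective $\Q G$-resolution of $\Q$ of length two, and let $P_2\to P_1\to P_0$ be its complex of $\ncl{g^N}$-coinvariants. This is a complex of projective $\Q\overline G$-modules, with homology $\Q$, $W$ and $0$ in degrees $0$, $1$ and $2$. Lifting $W$ to the module of $1$-cycles gives a projective resolution
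\[
0\to P_2\oplus W\to P_1\to P_0\to\Q\to0.\qedhere
\]
\end{proof}

We also need the Greendlinger lemma over hyperbolic groups.

\begin{theorem}[Olshanskii \cite{Ols93}]\label{thm:green}
There is an integer $\rho=\rho(G,g)\ge 0$ such that the following holds for every $\eta\in(0,1)$ and all sufficiently divisible $N$, depending on $\eta$. Let $\gamma$ be a geodesic in $G$ whose endpoints are distinct and have the same image in $\overline G$. Then there is $x\in G$ with
\[
d(xg^j,\gamma)\le\rho\qquad\text{for all }0\le j\le\lceil(1-\eta)N\rceil.
\]
\end{theorem}

This is \cite[Lemmas 4.1 and 6.6]{Ols93} in geometric language. It will matter that $\rho$ does not depend on $\eta$, so we explain the translation. Let $U$ be a shortest word representing a conjugate of $g$. The cited lemmas give a path in the Cayley graph of $G$ that is labelled by a subword of a cyclic shift of $U^{\pm N}$ and has length at least $(1-\eta/2)N|U|$. Its endpoints lie within some distance $e$ of $\gamma$, where $e$ is independent of $N$. Such paths are quasigeodesics with constants depending only on $G$ and $g$. Delete an initial and a terminal segment, of length bounded in terms of $e$. By hyperbolicity, the rest lies in a neighbourhood of $\gamma$ whose radius depends only on $G$ and $g$.

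\subsection*{Subgroups that survive}
The next lemma is a simple case of known results on fillings of quasiconvex subgroups, see \cite{AGM09}.

\begin{lemma}\label{lem:inject}
Let $H\le G$ be a quasiconvex subgroup containing no conjugate of a non-trivial power of $g$, and let $X\subset G$ be finite. For sufficiently divisible $N$, the map $G\to\overline G$ is injective on $H\cup X$.
\end{lemma}
\begin{proof}
Geodesics with endpoints in $H\cup X$ lie within some distance $R$ of $H$. Apply Theorem \ref{thm:green} with $\eta=1/2$ and $N>2|B(R+\rho)|$. If injectivity fails, there is $x\in G$ such that $xg^j=h_jb_j$ for all $0\le j\le N/2$, where $h_j\in H$ and $d(1,b_j)\le R+\rho$. Then $b_i=b_j$ for some $i<j$. Hence $xg^{j-i}x^{-1}=h_jh_i^{-1}\in H$, a contradiction.
\end{proof}

\subsection*{Subsets that stay quasiconvex}
We now consider subsets that may run along almost all of a relator.

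\begin{definition}
Let $r\ge0$ and $c\in(0,1)$. A subset $Z\subset G$ is \emph{$(r,c,N)$-saturated} with respect to $g$ if for every $x\in G$
\[
d(xg^j,Z)\le r\ \text{ for all }0\le j\le(1-c)N\qquad\Longrightarrow\qquad xg^Nx^{-1}Z=Z.
\]
\end{definition}

This condition is unchanged when $g$ is replaced by $g^{-1}$.

\begin{proposition}\label{prop:saturated}
For every integer $R\ge0$ there is an integer $r=r(G,g,R)$ with the following property. Let $c\in(0,1)$. For all sufficiently divisible $N$ there is an integer $R'$ such that the image in $\overline G$ of every $R$-quasiconvex $(r,c,N)$-saturated subset of $G$ is $R'$-quasiconvex.
\end{proposition}
\begin{proof}
Let $\delta$ be an integer such that geodesic triangles in $G$ are $\delta$-slim. Put $\ell=d(1,g)$, and fix $\tau>0$ with $d(1,g^j)\ge\tau|j|$ for all $j\in\Z$. Set
\[
K=R+3\delta+1,\qquad r=R+K+\rho.
\]
Given $c$, choose $\eta>0$ with $\tau(c-\eta)>\ell\eta$. Let $N$ be sufficiently divisible for Theorems \ref{thm:filling} and \ref{thm:green}, and so large that
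\begin{equation}\label{eq:large}
\tau(c-\eta)N>A+\ell+4(K+\rho),\qquad\text{where }A=\ell\eta N+r+\rho+K+1.
\end{equation}
Put $D=\ell N+K+r+3\rho$. Let $Z\subset G$ be $R$-quasiconvex and $(r,c,N)$-saturated.

\smallskip
\noindent\emph{Claim.} For distinct $\alpha,\beta\in\overline Z$ there is $\alpha'\in\overline Z$ with $d(\alpha,\alpha')\le D$ and $d(\alpha',\beta)\le d(\alpha,\beta)-1$.

\smallskip
The proposition follows from the claim. Indeed, iterating it joins $\alpha$ to $\beta$ by a sequence $\alpha_0,\ldots,\alpha_m$ in $\overline Z$ with $|i-j|\le d(\alpha_i,\alpha_j)\le D|i-j|$. By the Morse lemma in the hyperbolic group $\overline G$, every geodesic from $\alpha$ to $\beta$ lies within some distance $R'=R'(\overline G,D)$ of this sequence.

We prove the claim. If $d(\alpha,\beta)\le D$, take $\alpha'=\beta$. Otherwise fix a lift $z\in Z$ of $\alpha$, and a lift $y\in G$ of $\beta$ with $d(z,y)=d(\alpha,\beta)$. A geodesic $[z,y]$ embeds isometrically in $\overline G$. Let $p$ be its point at distance $R+\delta+1$ from $z$. If some point of $Z$ lies within $R+\delta$ of $p$, then its image serves as $\alpha'$. So assume that $d(p,Z)>R+\delta$. In particular $y\notin Z$.

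Choose a lift $z_*\in Z$ of $\beta$ for which $L=d(z_*,y)$ is minimal. Let $\gamma$ be a geodesic with $\gamma(0)=z_*$ and $\gamma(L)=y$. The point $p$ is not within $\delta$ of $[z,z_*]$, so it is within $\delta$ of some point $\gamma(\sigma)$. Thus $d(z,\gamma(\sigma))\le K-\delta$, and slimness of triangles gives
\begin{equation}\label{eq:halves}
d(\gamma(t),Z)\le R+K\ \text{ for }t\le\sigma,\qquad d(\gamma(t),[z,y])\le K\ \text{ for }t\ge\sigma.
\end{equation}

Apply Theorem \ref{thm:green} to $\gamma$, and put $k=\lceil(1-\eta)N\rceil$. We obtain points $x_j=xg^j$ and parameters $t_j$ with $d(x_j,\gamma(t_j))\le\rho$ for $0\le j\le k$. After reversing their order and replacing $g$ by $g^{-1}$ if necessary, we have $t_0\le t_k$. Note that
\begin{equation}\label{eq:param}
\tau|i-j|-2\rho\le|t_i-t_j|\le\ell|i-j|+2\rho.
\end{equation}
The element $u=xg^Nx^{-1}$ is trivial in $\overline G$, and
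\begin{equation}\label{eq:gap}
d(\bar x_0,\bar x_k)\le d(ux_0,x_k)\le\ell\eta N.
\end{equation}

If $t_0\ge\sigma$, then $x_0$ and $x_k$ both lie within $K+\rho$ of $[z,y]$. This gives $d(\bar x_0,\bar x_k)\ge\tau k-4(K+\rho)$, which contradicts \eqref{eq:large} and \eqref{eq:gap}. Hence $t_0<\sigma$, and by \eqref{eq:halves} there is $z'\in Z$ with $d(z',x_0)\le r$.

Next we show that $t_k\ge\sigma+A$. Suppose not. For $0\le j\le(1-c)N$ we have $k-j\ge(c-\eta)N$, so $|t_j-t_k|>A+\ell+2\rho$ by \eqref{eq:large} and \eqref{eq:param}. Consecutive parameters differ by at most $\ell+2\rho$. Therefore $t_j-t_k$ has constant sign in this range, and the sign is negative since $t_0\le t_k$. It follows that $t_j<t_k-A<\sigma$, so $d(x_j,Z)\le r$ for all such $j$. By saturation $uZ=Z$. Then $uz_*\in Z$ is another lift of $\beta$, and
\begin{align*}
d(uz_*,y)&\le d(z_*,x_0)+d(ux_0,x_k)+d(x_k,y)\\
&\le L-(t_k-t_0)+\ell\eta N+2\rho<L.
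\end{align*}
This contradicts the choice of $z_*$.

Finally, let $\alpha'$ be the image of $z'$. Since $t_k\ge\sigma+A$, we get from \eqref{eq:gap} that
\[
d(\alpha',\beta)\le r+\ell\eta N+\rho+L-t_k\le L-\sigma-K-1\le d(z,y)-1.
\]
Moreover $0<\sigma-t_0\le t_k-t_0\le\ell N+2\rho$, so that $d(z,z')\le K+(\sigma-t_0)+\rho+r\le D$. The claim follows.
\end{proof}

\section{Towers and local quasiconvexity}\label{sec:towers}

Given $g_1,\ldots,g_n\in F$ and positive integers $N_1,\ldots,N_n$, write
\[
\Lambda_i=\ncl{g_1^{N_1},\ldots,g_i^{N_i}}\lhd F,\qquad G_i=F/\Lambda_i\qquad(0\le i\le n).
\]

\begin{definition}\label{def:admissible}
These data, together with integers $R_0=0,R_1,\ldots,R_n$, form an \emph{admissible tower} if the following hold for $1\le i\le n$.
\begin{enumerate}
\item The element $g_i$ has infinite order in $G_{i-1}$. The group $G_i$ is hyperbolic and virtually special, and $\cd G_i\le2$.
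\item The group $G_i$ has a finite quotient in which $g_j$ has order $N_j$ for all $j\le i$.
\item Put
\[
r_i=r(G_{i-1},g_i,R_{i-1}),\qquad \omega_i=\frac{2^{-i}}{|B(r_i)|},\qquad c_i=\frac{\omega_i}{4|g_i|}.
\]
Then $\omega_iN_i>4(2r_i+|g_i|)$.
\item If $Z\subset G_{i-1}$ is $R_{i-1}$-quasiconvex and $(r_i,c_i,N_i)$-saturated with respect to $g_i$, then its image in $G_i$ is $R_i$-quasiconvex.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:extend}
Consider an admissible tower of length $n-1\ge0$, and let $g_n\in F$ have infinite order in $G_{n-1}$. For sufficiently divisible $N_n$ there is $R_n$ such that the extended tower is admissible.
\end{lemma}
\begin{proof}
Condition (1) follows from Theorem \ref{thm:filling} and Corollary \ref{cor:cd}. The numbers $r_n,\omega_n,c_n$ do not depend on $N_n$. So (3) holds for large $N_n$, and (4) follows from Proposition \ref{prop:saturated}.

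Let $Q$ be a finite quotient of $G_{n-1}$ as in (2). If $|Q|$ divides $N_n$, then $Q$ is a quotient of $G_n$. The group $G_n$ is residually finite and $g_n$ has order $N_n$ in it, so $g_n$ has order $N_n$ in some finite quotient $Q'$ of $G_n$. The image of $G_n$ in $Q\times Q'$ satisfies (2).
\end{proof}

\subsection*{The perimeter}
Fix an admissible tower of length $n$. A \emph{frame} is a pair $(L,Y)$, where $L\le F$ is a subgroup and $Y\subset F$ is a finite set containing $1$, such that $LY$ spans a connected subgraph of the Cayley tree of $F$. A pair $(y,b)\in Y\times B(r_i)$ is \emph{open at level $i$} if
\[
(yb)\,g_i^{N_i}\,(yb)^{-1}\notin L\Lambda_{i-1}.
\]
The \emph{perimeter} of the frame is
\[
P(L,Y)=\sum_{i=1}^n\omega_i\cdot\#\{\text{pairs that are open at level }i\}.
\]
Enlarging $L$ creates no open pairs. Each element of $Y$ contributes at most $\sum_i\omega_i|B(r_i)|<1$ to the perimeter.

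\begin{proposition}\label{prop:lqc}
The last group $G_n$ of an admissible tower is locally quasiconvex.
\end{proposition}
\begin{proof}
Let $H\le G_n$ be finitely generated, and let $Q$ be a finite quotient of $G_n$ as in condition (2). It is enough to show that a finite-index subgroup of $H$ is quasiconvex. We may therefore assume that $H$ maps trivially to $Q$.

There are frames $(L,Y)$ such that the image of $L$ in $G_n$ is $H$. For instance, let $L$ be generated by lifts of finitely many generators of $H$, and let $Y$ consist of all prefixes of these lifts. Among all such frames choose one of minimal perimeter. This is possible because the perimeter is a non-negative integer combination of the finitely many positive numbers $\omega_i$. Let $Z_i$ be the image of $LY$ in $G_i$.

We claim that $Z_{i-1}$ is $(r_i,c_i,N_i)$-saturated with respect to $g_i$, for each $1\le i\le n$. Fix $i$, omit it from $g_i,N_i,r_i,\omega_i,c_i$, and write $\equiv$ for congruence modulo $\Lambda_{i-1}$. Put $J=\lfloor(1-c)N\rfloor<N$. Suppose that $x\in F$ satisfies
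\[
xg^j\equiv l_jy_jb_j\qquad\text{with }l_j\in L,\ y_j\in Y,\ b_j\in B(r)\qquad(0\le j\le J).
\]
It suffices to show that $u=xg^Nx^{-1}$ belongs to $L\Lambda_{i-1}$, since the image of this subgroup preserves $Z_{i-1}$. Assume that it does not. We have
\begin{equation}\label{eq:conj}
(y_jb_j)\,g^N(y_jb_j)^{-1}\equiv l_j^{-1}ul_j,
\end{equation}
so each pair $(y_j,b_j)$ is open at level $i$. These $J+1$ pairs are distinct. Indeed, if the pairs with indices $j<j'$ coincide, then $xg^{j'-j}x^{-1}\equiv l_{j'}l_j^{-1}$ is trivial in $Q$, whereas $g$ has order $N$ in $Q$.

We close all of these pairs by attaching one short path. Put
\[
v=b_J\,g^{N-J}\,b_0^{-1},\qquad e=y_J\,v\,y_0^{-1}\equiv l_J^{-1}ul_0,
\]
and define
\[
L'=\langle L,e\rangle,\qquad Y'=Y\cup\{y_Jv' : v'\text{ is a prefix of }v\}.
\]
The set $LY'$ is connected and $L$-invariant. It meets its translate by $e$, at the point $y_Jv=ey_0$. Hence $L'Y'$ is connected, and $(L',Y')$ is a frame. As $u\in\Lambda_i$, the image of $L'$ in $G_n$ is still $H$. As $u\in L'\Lambda_{i-1}$, equation \eqref{eq:conj} shows that none of the pairs $(y_j,b_j)$ is open at level $i$ for the new frame. Therefore
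\[
P(L',Y')\le P(L,Y)+|v|-\omega(J+1).
\]
On the other hand, condition (3) gives
\[
|v|\le2r+|g|(cN+1)=2r+|g|+\frac{\omega N}4<\frac{\omega N}2\le\omega(J+1).
\]
This contradicts minimality and proves the claim.

The set $Z_0=LY$ is a subtree, so it is $0$-quasiconvex. By the claim and condition (4), each $Z_i$ is $R_i$-quasiconvex. Finally $H\subset Z_n$, and $Z_n$ lies within bounded distance of $H$. Hence $H$ is quasiconvex.
\end{proof}

\subsection*{Free-by-cyclic subgroups}
A group is \emph{coherent} if its finitely generated subgroups are finitely presented.

\begin{theorem}[Fisher--Linton--S\'anchez-Peralta \cite{FLS}]\label{thm:FLS}
Let $G$ be a finitely generated virtually RFRS group with $\cd G\le2$. If $G$ is coherent, then it is virtually free-by-cyclic.
\end{theorem}

\begin{corollary}\label{cor:structure}
Let $G_n$ be the last group of an admissible tower. Then $G_n$ is virtually free-by-cyclic, and all of its finitely generated subgroups are separable.
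\end{corollary}
\begin{proof}
Finitely generated subgroups of $G_n$ are quasiconvex by Proposition \ref{prop:lqc}. Hence they are separable and finitely presented. The group $G_n$ is virtually RFRS and $\cd G_n\le2$, so Theorem \ref{thm:FLS} applies.
\end{proof}

Theorem \ref{thm:tower} follows from Lemma \ref{lem:extend}, Proposition \ref{prop:lqc} and Corollary \ref{cor:structure}.

\mypart{Part B: Completely positive maps}

\section{F\o lner pairs}\label{sec:folner}

Let $G$ be a countable group. All the ucp maps in this section are compressions of induced representations.

\begin{lemma}\label{lem:ucp}
Let $H\le G$, and let $T\subset G$ be a non-empty finite set whose elements lie in distinct left cosets of $H$. Let $\iota:H\to G'$ be a homomorphism to a countable group, and let $t\mapsto\hat t$ be any map $T\to G'$. Then the formula
\[
\theta(g)=\frac1{|T|}\sum_{\substack{t,u\in T\\ u^{-1}gt\in H}}\hat u\;\iota(u^{-1}gt)\;\hat t^{\,-1}\qquad(g\in G)
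\]
defines a ucp map $\theta:C^*(G)\to C^*(G')$.
\end{lemma}
\begin{proof}
Represent $C^*(G')$ faithfully on a Hilbert space $\mathcal H$, and extend $T$ to a left transversal $T'$ of $H$. The induced representation $\pi=\Ind_H^G\iota$ acts on $\ell^2(T')\otimes\mathcal H$ by
\[
\pi(g)(\delta_t\otimes\xi)=\delta_u\otimes\iota(u^{-1}gt)\xi,\qquad\text{where }u\in T'\text{ and }gt\in uH.
\]
The operator $V\xi=|T|^{-1/2}\sum_{t\in T}\delta_t\otimes\hat t^{\,-1}\xi$ is an isometry, and $\theta=V^*\pi(\cdot)V$.
\end{proof}

\begin{definition}
Let $E\subset G$ be a finite set containing $1$, and let $\varepsilon>0$. A pair $(H,T)$ as in Lemma \ref{lem:ucp} is an \emph{$(E,\varepsilon)$-F\o lner pair} if $H$ is finitely generated and
\[
\mu(g):=\frac{|\{t\in T: gt\in TH\}|}{|T|}\ge1-\varepsilon\qquad\forall g\in E.
\]
\end{definition}

\begin{lemma}\label{lem:folner}
Let $M\lhd G$ with $G/M$ amenable. For all $E$ and $\varepsilon$ there is an $(E,\varepsilon)$-F\o lner pair $(H,T)$ with $H\le M$.
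\end{lemma}
\begin{proof}
Choose a non-empty finite set $\Omega\subset G/M$ with $|\Omega\cap g^{-1}\Omega|\ge(1-\varepsilon)|\Omega|$ for all $g\in E$. Let $T$ be a set of representatives for $\Omega$, and let $H$ be generated by the finite set $M\cap T^{-1}ET$.
\end{proof}

\subsection*{The groups in a tower}
We use the following well-known principle.

\begin{lemma}\label{lem:factor}
Let $A$ be a separable unital $C^*$-algebra. Suppose that there are ucp maps $\alpha_n:A\to A_n$ and $\beta_n:A_n\to A$ with $\beta_n\alpha_n\to\mathrm{id}_A$ pointwise in norm. If every $A_n$ has the lifting property, then so does $A$.
\end{lemma}
\begin{proof}
Let $\psi:A\to B/J$ be ucp. Each map $\psi\beta_n$ has a ucp lift, and hence so does $\psi\beta_n\alpha_n$. By a theorem of Arveson \cite{Arv}, the set of ucp maps $A\to B/J$ admitting ucp lifts is closed under pointwise norm limits.
\end{proof}

\begin{proposition}\label{prop:stages}
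Let $G$ be the last group of an admissible tower. Then $G$ has the lifting property and property FD.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:structure} there is a free-by-cyclic normal subgroup $K\lhd G$ of finite index. Then $M=[K,K]$ is free and $G/M$ is amenable. By Lemma \ref{lem:folner}, for all $E$ and $\varepsilon$ there is an $(E,\varepsilon)$-F\o lner pair $(H,T)$ with $H$ free.

Let $G'$ be the free product of $H$ with the free group on the symbols $\hat t$, for $t\in T$. Lemma \ref{lem:ucp} gives a ucp map $C^*(G)\to C^*(G')$. Compose it with the map induced by the homomorphism $G'\to G$ that fixes $H$ and sends $\hat t$ to $t$. The composition sends each $g\in G$ to $\mu(g)g$. The group $G'$ is free, so it has the lifting property \cite{Kir94}. Lemma \ref{lem:factor} shows that $G$ has the lifting property.

For $f\in\C[G]$, let $\|f\|_{\mathrm{fin}}$ be the supremum of the norms of $f$ in the representations with finite image. We must show that $\|\pi(f)\|\le\|f\|_{\mathrm{fin}}$ for every unitary representation $\pi$ of $G$. Choose $E$ to contain the support of $f$. By the proof of Lemma \ref{lem:ucp}, with $G'=G$ and $\hat t=t$, the map $g\mapsto\mu(g)\pi(g)$ is a compression of $\pi'=\Ind_H^G(\pi|_H)$. Hence
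\[
\|\pi(f)\|\le\|\pi'(f)\|+\varepsilon\|f\|_1.
\]
The free group $H$ has property FD \cite{LS}. So $\pi|_H$ is weakly contained in the sum of the representations $\ell^2(H/H_0)$, over all finite-index subgroups $H_0\le H$. By continuity of induction, $\pi'$ is weakly contained in the sum of the representations $\ell^2(G/H_0)$.

Each $H_0$ is separable in $G$ by Corollary \ref{cor:structure}. Its indicator function is therefore a pointwise limit of indicator functions of finite-index subgroups of $G$. So $\ell^2(G/H_0)$ is weakly contained in a sum of representations with finite image. Thus $\|\pi'(f)\|\le\|f\|_{\mathrm{fin}}$, and we let $\varepsilon\to0$.
\end{proof}

\subsection*{Approximate sections for one relation}

\begin{proposition}\label{prop:onestep}
Let $G$ be the last group of an admissible tower, and let $g\in G$ have infinite order. Let $E\subset G$ be a finite set containing $1$, and let $\varepsilon>0$. For sufficiently divisible $N$ there is a ucp map $\theta:C^*(G/\ncl{g^N})\to C^*(G)$ such that every $h\in E$ satisfies
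\[
\theta(\bar h)=\mu(h)\,h\qquad\text{for some }\mu(h)\in[1-\varepsilon,1].
\]
\end{proposition}
\begin{proof}
Take $M$ as in Lemma \ref{lem:abelian}, and an $(E,\varepsilon)$-F\o lner pair $(H,T)$ with $H\le M$. The subgroup $H$ contains no conjugate of a non-trivial power of $g$. It is quasiconvex by Proposition \ref{prop:lqc}. By Lemma \ref{lem:inject}, the map $G\to\overline G$ is injective on $H\cup T^{-1}ET$ for sufficiently divisible $N$.

Consequently, an element of $T^{-1}ET$ maps into $\overline H$ if and only if it belongs to $H$. Since $1\in E$, the elements of $T$ map to distinct left cosets of $\overline H$. Apply Lemma \ref{lem:ucp} to the group $\overline G$ and the pair $(\overline H,\overline T)$, with $G'=G$, using the inverses of the bijections $H\to\overline H$ and $T\to\overline T$. For $h\in E$, the sum defining $\theta(\bar h)$ has $\mu(h)|T|$ terms, and each of them equals $h$.
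\end{proof}

\mypart{Part C: Torsion groups}

\section{Passing to the limit}\label{sec:limit}

We prove Theorems \ref{thm:main} and \ref{thm:section} together. Fix $k\ge1$ and $\varepsilon>0$. We may assume that $\varepsilon\le1/8$. Fix an enumeration of $F$, and an enumeration $f_1,f_2,\ldots$ of the elements of $\C[F]$ with coefficients in $\Q(i)$. For a quotient $G$ of $F$, let $\|f\|_G$ be the norm of the image of $f\in\C[F]$ in $C^*(G)$.

\subsection*{The construction}
We build an infinite admissible tower, writing $[w]_n$ for the image of $w\in F$ in $G_n$. Along with it we build ucp maps $\theta_n:C^*(G_n)\to C^*(G_{n-1})$ such that all $w\in B(k+n)$ satisfy
\begin{equation}\label{eq:theta}
\theta_n([w]_n)=\mu_n(w)[w]_{n-1}\qquad\text{with }\mu_n(w)\in[1-2^{-n}\varepsilon,1].
\end{equation}
The next lemma ensures that the process does not stop. It is a variant of the usual proof that $C^*_r(F)$ is not nuclear.

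\begin{lemma}\label{lem:nonamenable}
Let $G$ be a quotient of $F$. Suppose that a ucp map $\Theta:C^*(G)\to C^*(F)$ sends the image $[s]$ of each $s\in S$ to $\mu(s)s$, with $\mu(s)\ge7/8$. Then $G$ is not amenable.
\end{lemma}
\begin{proof}
Let $\lambda$ and $\varrho$ be the left and right regular representations of $F$, and let $A$ be the $C^*$-algebra generated by $\varrho(F)$. Consider
\[
x=\sum_{s\in S}[s]\otimes\varrho(s)\in C^*(G)\otimes A.
\]
Fell's absorption principle and Kesten's formula give $\|x\|_{\min}=2\sqrt3$. The map $\Theta\otimes\mathrm{id}$ is contractive for the maximal tensor norms \cite[Theorem 3.5.3]{BO}. Therefore
\[
\|x\|_{\max}\ge\Big\langle\sum_{s\in S}\mu(s)\lambda(s)\varrho(s)\delta_1,\delta_1\Big\rangle=\sum_{s\in S}\mu(s)\ge\frac72>2\sqrt3.
\]
So $C^*(G)$ is not nuclear, and $G$ is not amenable.
\end{proof}

Suppose that $G_0,\ldots,G_{n-1}$ have been constructed. Lemma \ref{lem:nonamenable}, applied to $\theta_1\circ\cdots\circ\theta_{n-1}$, shows that the hyperbolic group $G_{n-1}$ is infinite. It therefore has elements of infinite order. Let $g_n$ be the first element of $F$ that has infinite order in $G_{n-1}$.

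The group $G_{n-1}$ has property FD by Proposition \ref{prop:stages}. So it has a finite quotient $Q_{n-1}$ with
\begin{equation}\label{eq:norms}
\|f_j\|_{Q_{n-1}}\ge\|f_j\|_{G_{n-1}}-\frac1n\qquad\forall j\le n.
\end{equation}
By passing to a larger finite quotient, we arrange that $g_j$ has order $N_j$ in $Q_{n-1}$ for all $j<n$.

Now choose $N_n$ to be a multiple of $|Q_0|\cdots|Q_{n-1}|$ that is sufficiently divisible for Lemma \ref{lem:extend} and for Proposition \ref{prop:onestep}. The latter is applied with $E$ the image of $B(k+n)$, and with $2^{-n}\varepsilon$ in place of $\varepsilon$. This defines $G_n$ and a map $\theta_n$ satisfying \eqref{eq:theta}.

Put
\[
\Gamma=F/\ncl{g_1^{N_1},g_2^{N_2},\ldots},
\]
and write $[w]$ for the image of $w\in F$ in $\Gamma$. The first $n$ elements of $F$ have finite order in $G_n$, so $\Gamma$ is a torsion group.

\subsection*{Approximate sections for the limit}

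\begin{proposition}\label{prop:limit}
For every $n\ge0$ there is a ucp map $\Theta_n:C^*(\Gamma)\to C^*(G_n)$ such that every $w\in B(k+n)$ satisfies
\[
\Theta_n([w])=\nu_n(w)[w]_n\qquad\text{for some }\nu_n(w)\in[1-2^{-n}\varepsilon,1].
\]
\end{proposition}
\begin{proof}
For $m>n$, consider the function
\[
\phi_m:F\to C^*(G_n),\qquad \phi_m(w)=\theta_{n+1}\circ\cdots\circ\theta_m([w]_m).
\]
It is a positive definite operator-valued function with $\phi_m(1)=1$. By \eqref{eq:theta} we have $\phi_{m+1}(w)=\mu_{m+1}(w)\phi_m(w)$ as soon as $m\ge|w|$. Hence $\phi_m(w)$ converges in norm for every $w$, and the limit $\phi$ is positive definite.

If $[w]=[w']$, then $[w]_m=[w']_m$ for all large $m$. So $\phi$ descends to a positive definite function on $\Gamma$. By Naimark's dilation theorem it extends to a ucp map $\Theta_n:C^*(\Gamma)\to C^*(G_n)$. For $w\in B(k+n)$ the stated formula holds with
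\[
\nu_n(w)=\prod_{m>n}\mu_m(w)\ge1-\sum_{m>n}2^{-m}\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:section}]
The map $\Theta=\Theta_0$ is as required in Theorem \ref{thm:section}. Hence $\Gamma$ is non-amenable by Lemma \ref{lem:nonamenable}.

Let $q_n:C^*(G_n)\to C^*(\Gamma)$ be the quotient map. By Proposition \ref{prop:limit}, the contractions $q_n\Theta_n$ converge to the identity on each element of $\Gamma$, and therefore on all of $C^*(\Gamma)$. Every $G_n$ has the lifting property by Proposition \ref{prop:stages}. So $\Gamma$ has the lifting property by Lemma \ref{lem:factor}.

For $m\ge n$, the exponent $N_m$ is a multiple of $|Q_{n-1}|$. Hence every $Q_{n-1}$ is a quotient of $\Gamma$. By \eqref{eq:norms} we have
\[
\|f_j\|_\Gamma\le\|f_j\|_{G_{n-1}}\le\|f_j\|_{Q_{n-1}}+\frac1n\qquad\forall n\ge j.
\]
The images of the $f_j$ are dense in $C^*(\Gamma)$, so the map $C^*(\Gamma)\to\prod_nC^*(Q_n)$ is isometric. Thus $\Gamma$ has property FD.

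It remains to count the groups. At every step there are at least two permitted values of $N_n$, and the order of $g_n$ in $\Gamma$ is exactly $N_n$. If two sequences of choices first differ in $N_n$, then they have the same $g_n$, so they give different normal subgroups of $F$. We obtain continuum many normal subgroups in this way. There are only countably many homomorphisms from $F$ to a given countable group, so the quotients fall into continuum many isomorphism classes.
\end{proof}

\section{Stability and tensor products}

The link between lifting properties and very flexible stability is known, see \cite{ISW,FW}. We include the short argument.

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $\Gamma$ be a group from Theorem \ref{thm:main}. It is residually finite by property FD. Let $\varphi_n:\Gamma\to U(d_n)$ be maps as in Definition \ref{def:stable}. They define a unital $*$-homomorphism from $C^*(\Gamma)$ to the quotient of $\prod_nM_{d_n}(\C)$ by the closed ideal of sequences $(x_n)$ with $\|x_n\|_2\to0$. The lifting property gives ucp maps $\psi_n:C^*(\Gamma)\to M_{d_n}(\C)$ with $\|\psi_n(g)-\varphi_n(g)\|_2\to0$ for all $g\in\Gamma$.

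Let $\pi$ be the direct sum of the regular representations of the finite quotients of $\Gamma$, each repeated countably many times. By property FD it is faithful on $C^*(\Gamma)$, and its image contains no non-zero compact operator. By Voiculescu's version of Glimm's lemma \cite[Lemma II.5.2]{Dav}, each $\psi_n$ is a pointwise norm limit of maps $V^*\pi(\cdot)V$ with $V$ an isometry. After a small perturbation, the range of $V$ lies in a finite subsum of $\pi$.

For each $n$, choose such an isometry $V_n$ and such a subsum $\pi_n$ with
\[
\|\psi_n([w])-V_n^*\pi_n([w])V_n\|\le\frac1n\qquad\forall w\in B(n).
\]
These are as required in Definition \ref{def:stable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
By \cite{JNVWY} and \cite{Kir93} there is $x\in\C[F\times F]$ with $\|x\|_{\max}>\|x\|_{\min}$ in $C^*(F)\otimes C^*(F)$. Choose $k$ such that $x$ is supported in $B(k)\times B(k)$, and $\varepsilon>0$ such that $2\varepsilon\|x\|_1<\|x\|_{\max}-\|x\|_{\min}$. Let $\Gamma$ and $\Theta$ be given by Theorem \ref{thm:section}, and let $\bar x$ be the image of $x$ in $\C[\Gamma\times\Gamma]$. Then
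\[
\|\bar x\|_{\max}\ge\|(\Theta\otimes\Theta)(\bar x)\|_{\max}\ge\|x\|_{\max}-2\varepsilon\|x\|_1>\|x\|_{\min}\ge\|\bar x\|_{\min}.
\]
Every finite-dimensional representation of $C^*(\Gamma\times\Gamma)=C^*(\Gamma)\otimes_{\max}C^*(\Gamma)$ factors through the minimal tensor product. The last assertion follows.
\end{proof}

Our groups are not finitely presented, since each is a proper quotient of every group in its tower. The method also needs F\o lner pairs whose subgroups avoid a given element of infinite order, and this rules out property (T) at the finite stages. We leave the following open.

\begin{question}
Is there a finitely presented non-amenable group without non-abelian free subgroups that has the local lifting property? Is there an infinite group with property (T) that has the local lifting property, or property FD?
\end{question}

\end{document}
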